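\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\Uf}{\mathcal U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title{A dichotomy for shift invariant preduals of $\ell_1(\Z)$}
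\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A predual of $\ell_1(\Z)$ is \emph{shift-invariant} if it makes convolution separately weak$^*$-continuous. Daws, Haydon, Schlumprecht and White showed that there are many such preduals, and asked which Banach spaces arise. We prove that every shift-invariant predual either has Szlenk index at most $\omega^\omega$ or is not isomorphic to a complemented subspace of any $C(K)$. Thus all but countably many of the classical preduals $C(K)$ are excluded. The proof also shows that the example of Szlenk index $\omega^2$ found by those authors is not a $C(K)$ space. In the other direction, we construct a shift-invariant predual isomorphic to $C(\omega^\omega)$. Finally, every shift-invariant predual has a $c_0$ spreading model, which excludes the spaces of Bourgain--Delbaen and of Argyros--Haydon.
\end{abstract}

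\section{Introduction}

Many different Banach spaces have dual isomorphic to $\ell_1$. The classical ones are the spaces $C(K)$ with $K$ infinite, countable and compact. By \cite{BP} they fall into $\aleph_1$ isomorphism classes, represented by $C(\omega^{\omega^\alpha})$ for $\alpha<\omega_1$; the first two are $c_0$ and $C(\omega^\omega)$. Beyond these lie the space of Benyamini and Lindenstrauss \cite{bl}, which is not complemented in any $C(K)$, and the spaces of Bourgain and Delbaen \cite{bd} and of Argyros and Haydon \cite{ah}, which do not contain $c_0$. We study which of these spaces can be paired with $\ell_1(\Z)$ so that convolution is separately weak$^*$-continuous, making $\ell_1(\Z)$ a dual Banach algebra in the sense of \cite{runde}. Such preduals are called \emph{shift-invariant}.

The usual duality between $C_0(K)$ and $\ell_1(K)$ gives no shift-invariant predual except $c_0(\Z)$, by work of Daws, Pham and White \cite{dlpw}. That result concerns the pairing and says nothing about isomorphism classes. Indeed, Daws, Haydon, Schlumprecht and White \cite{dhsw} found a continuum of distinct shift-invariant preduals, all isomorphic to $c_0$ (see also \cite{pier}). They also found one of Szlenk index $\omega^2$, which is the index of $C(\omega^\omega)$. Questions 2 and 3 of \cite{dhsw} ask for the isomorphism classes of shift-invariant preduals, and for the class of this last example. Tarbard \cite{tarbard} obtained a predual invariant under a one-sided shift by the Bourgain--Delbaen method, and asked about bilateral versions.

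We prove the following.
\begin{itemize}
\item A shift-invariant predual which is isomorphic to a complemented subspace of a $C(K)$ space has Szlenk index at most $\omega^\omega$ (Theorem~\ref{dichotomy}). Hence $C(\omega^{\omega^\alpha})$ does not occur for any $\alpha\geq\omega$.
\item The space $C(\omega^\omega)$ does occur (Theorem~\ref{construction}).
\item The example of index $\omega^2$ in \cite{dhsw} is not isomorphic to $C(\omega^\omega)$, nor to a complemented subspace of any $C(K)$ (Example~\ref{theirs}).
\item Every shift-invariant predual has a $c_0$ spreading model (Theorem~\ref{spreading}). Hence the spaces of \cite{bd} and \cite{ah} mentioned above do not occur.
\end{itemize}
These results decide every $C(K)$ space except $C(\omega^{\omega^\alpha})$ with $2\leq\alpha<\omega$. We have not settled those cases, nor whether every shift-invariant predual contains $c_0$.

Section~\ref{explicit} contains the construction. Its main ingredient is a matrix over $\ell_1(\Z)$ which is almost idempotent, although any two of its columns have a very small product. The matrix is modelled on the standard presentation of a Besov space as a retract of an $\ell_1$-sum \cite[Section~6.4]{bergh}.

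In Section~\ref{limits} we turn to arbitrary shift-invariant preduals $E$. Weak$^*$-limits can increase the $\ell_1$-norm, but we show that they do not increase the mass carried near almost any single frequency. They multiply the escaping part of this mass by at most a number $\rho(E)\leq1$. Section~\ref{dich} shows that $\rho(E)<1$ bounds the Szlenk index, and that $\rho(E)=1$ prevents complementation in $C(K)$. The second argument is in the spirit of \cite{bl}: repeated averaging forces the adjoint of a projection to spend mass on more and more disjoint sets. The applications are in Section~\ref{eg}.

\section{Shift-invariant preduals and triangular operators}\label{prelim}

Scalars are complex. We write $A=\ell_1(\Z)$, use $\|\cdot\|$ for $\ell_1$-norms, and denote convolution by juxtaposition. For a countable set $\Gamma$, a closed subspace $E\subseteq\ell_\infty(\Gamma)$ is a \emph{concrete predual} if the natural map $\ell_1(\Gamma)\to E^*$ is an isomorphism. Every predual can be put in this form, and nested concrete preduals are equal. A concrete predual of $A$ is shift-invariant exactly when it is invariant under all translations of $\Z$. For these facts see \cite[Section~2]{dhsw}. The Szlenk index $\Sz$ is an isomorphic invariant, and $\Sz(C(\omega^{\omega^\alpha}))=\omega^{\alpha+1}$ by a theorem of Samuel; see \cite[Section~2]{ros}.

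We shall describe preduals in the triangular form used in \cite{bd,ah}. Call a bounded operator $C$ on $\ell_1(\Gamma)$ \emph{triangular} if, for each $\gamma$, the vectors $C^r\delta_\gamma$ are finitely supported and eventually zero. Then $G_C=\sum_{r\geq0}C^r$ is the inverse of $I-C$ on $c_{00}(\Gamma)$. Regarding functions on $\Gamma$ as functionals on $c_{00}(\Gamma)$, put
\[ E_C^0=\{f:\ f\circ(I-C)\text{ is finitely supported}\}. \]
When these functions are bounded, $E_C$ denotes their closure in $\ell_\infty(\Gamma)$.

For example, let $\Gamma$ be a disjoint union of rooted trees, each of finite height. Let $B$ send each $\delta_\gamma$ to the point mass at the parent of $\gamma$, and to $0$ if $\gamma$ is a root. We call $B$ a \emph{forest operator}. The space $E_B^0$ is spanned by the indicators of the full subtrees. So $E_B=C_0(\Gamma)$ for the topology in which these subtrees are compact and open, and $E_B$ is a concrete predual. The $\omega$-th derived set of $\Gamma$ is empty, so by \cite{BP} the space $E_B\oplus c_0$ is isomorphic to $c_0$ or to $C(\omega^\omega)$.

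An operator is \emph{locally finite} if each row and each column of its matrix has finitely many non-zero entries.

\begin{lemma}\label{retract}
Let $C$ and $B$ be triangular operators on $\ell_1(\Gamma)$ and $\ell_1(\Gamma')$, with $E_B$ a concrete predual. Let $V:\ell_1(\Gamma)\to\ell_1(\Gamma')$ and $W:\ell_1(\Gamma')\to\ell_1(\Gamma)$ be bounded and locally finite. Suppose that
\[ (VC-BV)G_C,\qquad (WB-CW)G_B,\qquad (I-WV)G_C \]
are bounded for the $\ell_1$-norms. Then $E_C$ is a concrete predual, isomorphic to a complemented subspace of $E_B\oplus c_0(\Gamma)$. If $WV=I$, it is isomorphic to a complemented subspace of $E_B$.
\end{lemma}
\begin{proof}
On finitely supported vectors define
\[ Jv=\big((I-B)VG_Cv,\ (I-WV)G_Cv\big),\qquad \Pi(u,w)=(I-C)WG_Bu+(I-C)w. \]
We have $(I-B)VG_C=V+(VC-BV)G_C$, and similarly for $(I-C)WG_B$, so $J$ and $\Pi$ are bounded. Also $\Pi J=I$. By local finiteness, $J^*$ maps $E_B^0\oplus c_{00}(\Gamma)$ into $E_C^0$, and $\Pi^*$ maps $E^0_C$ into $E_B^0\oplus c_{00}(\Gamma)$. As $J^*\Pi^*=I$, the members of $E_C^0$ are bounded and $E_C$ is isomorphic to a complemented subspace of $Z=E_B\oplus c_0(\Gamma)$. If $WV=I$, the second summand is not used.

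If $v\in\ell_1(\Gamma)$ annihilates $E_C$, then $Jv$ annihilates $Z$, so $v=\Pi Jv=0$. If $\lambda\in E_C^*$, then $\lambda\circ J^*\in Z^*$ is represented by some $y\in\ell_1(\Gamma')\oplus\ell_1(\Gamma)$, and $\Pi y$ represents $\lambda$. So $E_C$ is a concrete predual.
\end{proof}

\section{An explicit construction}\label{explicit}

In this section we build a shift-invariant predual isomorphic to $C(\omega^\omega)$. We will have point masses converging to the columns of a matrix $Q$ over $A$. If $Q$ is almost idempotent, long chains of such limits behave as they do in $C(\omega^\omega)$. Separate continuity also forces products of columns to be limit points, and we keep these products small.

For a set $S$, let $(e_s)$ be the standard basis of the $A$-module $\ell_1(S;A)$. For two such vectors write $\|y\otimes y'\|=\sum_{s,s'}\|y(s)y'(s')\|$. For a polynomial $\varphi$, let $|\varphi|$ be the sum of the moduli of its coefficients. Put $b=10^5$, and let $\mathcal D$ be the infinite $b$-ary tree with root $\emptyset$.

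\begin{lemma}\label{tree}
There is an $A$-linear contraction $T$ on $\ell_1(\mathcal D;A)$, with each $Te_\nu$ finitely supported in $\mathcal D\times\Z$, such that for all polynomials $\varphi,\psi$ without constant term and all $\nu,\mu\in\mathcal D$:
\begin{enumerate}
\item $\|\varphi(T)e_\emptyset\|\geq|\varphi|/2$;
\item each $\mathcal D$-coordinate of $\varphi(T)e_\nu$ has norm at most $|\varphi|/b$;
\item $\|\varphi(T)e_\nu\otimes\psi(T)e_\mu\|\leq2|\varphi||\psi|/b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The tent function of height one on a short closed arc of the circle is the Fourier transform of a norm-one element of $A$. Choose such arcs $I_\nu$, for $\nu\neq\emptyset$, so that siblings have disjoint arcs and the arcs of the children of $\nu$ lie where the tent on $I_\nu$ is at least $1-2^{-|\nu|-2}$. Let $F_\nu$ be a finitely supported truncation of the element attached to $I_\nu$, with error at most $2^{-|\nu|-2}/b$.

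Then $\|F_\nu\|\leq1$, and $\|F_\nu F_\mu\|\leq1/b$ when $\nu$ and $\mu$ are incomparable. The product of the elements $F_\lambda$ along the path from the root to $\nu$ has norm at least $1/2$, as we see by evaluating its Fourier transform at the centre of $I_\nu$.

Put $Te_\nu=b^{-1}\sum F_{\nu'}e_{\nu'}$, summed over the children $\nu'$ of $\nu$. Then $T^je_\nu$ is an average over the descendants of $\nu$ in generation $j$, with the path products as coefficients. This gives (1) and (2). For (3) we may take $\varphi=x^j$ and $\psi=x^{j'}$ with $j,j'\geq1$. Independent uniformly chosen descendants of $\nu$ and $\mu$ in these generations are comparable with probability at most $1/b$. For an incomparable pair, the product of the coefficients has norm at most $1/b$.
\end{proof}

\begin{proposition}\label{matrix}
There are a countable set $S$ and an $A$-linear operator $Q$ on $\ell_1(S;A)$, with $\|Q\|\leq20$ and each $Qe_s$ finitely supported in $S\times\Z$, having the following property. For every $k\geq1$ there are finite sets $\{s_k\}=S_{k,k+1}\subseteq S_{k,k}\subseteq\dots\subseteq S_{k,0}\subseteq S$ such that:
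\begin{enumerate}
\item if $s\in S_{k,r}$, $r\geq1$ and $j\leq3$, then $Q^je_s$ is supported in $S_{k,r-1}$;
\item $\|Q^2e_{s_k}\|\geq1/4$;
\item if $s\in S_{k,0}$, $1\leq r\leq k+3$ and $y=Q^re_s$, then for all $s'\in S$,
\[ \|Qy-y\|\leq\frac1{2k+6},\qquad\|y\|\leq21,\qquad\|y(s')\|\leq\frac{21}b,\qquad\|y\otimes Qe_{s'}\|\leq\frac{840}b. \]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\tau_i=(x+x^2+\dots+x^{i!})/i!$, so that $|\tau_i\tau_j-\tau_j|\leq2/j$ for $i<j$. Put
\[ \Delta_i=\tau_i-\tau_{i+1},\qquad\widetilde\Delta_j=\tau_{j-1}-\tau_{j+2}. \]
Define a matrix $q$ of polynomials by $q_{ij}=\Delta_i\widetilde\Delta_j$ if $j\geq3$ and $|i-j|\leq2$, and $q_{ij}=0$ otherwise. Measure a column by summing $|\cdot|$ over its entries. Each column of $q$ has norm at most $20$.

Write $\approx$ for equality up to an error which tends to zero as the indices tend to infinity. The relations $\tau_i\tau_j\approx\tau_j$ for $i<j$ give
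\[ \widetilde\Delta_i\Delta_i\approx\Delta_i,\qquad\Delta_l\widetilde\Delta_i\approx0\quad(|l-i|>2),\qquad(\tau_{j-2}-\tau_{j+3})\widetilde\Delta_j\approx\widetilde\Delta_j. \]
Now $(q^2)_{lj}=0$ for $|l-j|>4$, while for the other $l$,
\[ (q^2)_{lj}\approx\sum_{|i-j|\leq2}\Delta_l\widetilde\Delta_i\Delta_i\widetilde\Delta_j\approx\Delta_l(\tau_{j-2}-\tau_{j+3})\widetilde\Delta_j\approx\Delta_l\widetilde\Delta_j\approx q_{lj}. \]
Hence, for each $r\geq1$, the $j$-th column of $q^{r+1}-q^r=q^{r-1}(q^2-q)$ tends to zero as $j\to\infty$. Also $|q_{jj}|\approx|\Delta_j|\to2$.

Let $S=\N\times\mathcal D$ and $Q=(q_{ij}(T))$. Take $s_k=(j,\emptyset)$, and let the $S_{k,r}$ be the smallest nested sets satisfying (1). Every member of $S_{k,0}$ has first coordinate at least $j-6(k+1)$. If $j$ is large, the relevant columns of $q^{r+1}-q^r$ therefore have norm at most $1/(2k+6)$ for $1\leq r\leq k+3$, and those of $q^r$ have norm at most $21$. Lemma~\ref{tree} now gives (2) and (3).
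\end{proof}

We next place copies of $Q$ along the integers. A \emph{node} is a sequence $p=(k;n_1,\dots,n_r)$ of positive integers with $0\leq r\leq k$. It is a root if $r=0$, and otherwise its parent $p^-$ is obtained by deleting $n_r$. Put $S_p=S_{k,r}$. Let $B_0$ be the forest operator on the set of nodes. By \cite{BP}, $E_{B_0}\cong C(\omega^\omega)$.

Choose $w_k$ so that all entries of $Q^re_s$, for $s\in S_{k,0}$ and $r\leq k+3$, are supported in $[-w_k,w_k]$. List the nodes with parents before children, and recursively choose a \emph{radius} $R_p$ and \emph{centres} $m_{p,s}$, for $s\in S_p$, as follows. The radius is an integer at least $100$ times larger than all earlier centres, and than $w_k$ for every $k$ which has occurred so far, including that of $p$. The centres are distinct numbers $10^uR_p$ with $u\geq1$.

The \emph{zones} of $p$ are the intervals $m_{p,s}+[-R_p,R_p]$. Zones are pairwise disjoint, and the \emph{gap} $\{m:R_p/5\leq|m|\leq2R_p\}$ of $p$ meets no zone. For $y\in\ell_1(S_p;A)$ put $\iota_p(y)=\sum_sy(s)\delta_{m_{p,s}}$. Define $C$ on $A$ by
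\begin{equation}\label{defC}
C\delta_{m_{p,s}+t}=\delta_t\,\iota_{p^-}(Qe_s)\qquad(p\text{ not a root},\ s\in S_p,\ |t|\leq R_p),
\end{equation}
and $C\delta_m=0$ for all other $m$. Then $\|C\|\leq20$. The vector in \eqref{defC} is supported within $R_p/50$ of $t$. So $C\delta_m$ is supported on points of modulus less than $|m|$, and $C$ is triangular. Moreover,
\begin{equation}\label{dies}
C^2\delta_{m_{p,s}+t}=0\qquad\text{if }R_p/4\leq|t|\leq R_p,
\end{equation}
since the first application of $C$ lands in the gap of $p$.

The next lemma is where the smallness of products is used.

\begin{lemma}\label{overtake}
Let $q$ be a node with first entry $k$, and let $y$ be as in Proposition~\ref{matrix}(3) and supported in $S_q$. If $|t|>R_q/2$ and $v=\delta_t\iota_q(y)$, then $\|C^2v\|\leq1/2$.
\end{lemma}
\begin{proof}
Suppose first that the support of $v$ meets the zone with centre $m_{p,s'}$, where $p$ is later than $q$. The support has diameter at most $R_p/30$, so it meets no other zone. If it is not contained in this zone, then $C^2v=0$ by \eqref{dies}. If it is, then $Cv$ is zero or a translate of $\iota_q(y)\iota_{p^-}(Qe_{s'})$. Thus $\|C^2v\|\leq20\cdot840/b<1/2$.

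Now suppose that the support meets no later zone. Call $s'\in S_q$ exceptional if $|t+m_{q,s'}-m|\leq R_q/2$ for some $m$ which is $0$ or a centre of $q$. If $s'$ is not exceptional, then $C^2$ kills $y(s')\delta_{t+m_{q,s'}}$, by \eqref{dies} and because the earlier zones lie in $[-R_q/4,R_q/4]$. If it is exceptional, then $m\neq m_{q,s'}$, as $|t|>R_q/2$. The non-zero differences $m-m_{q,s'}$ are distinct multiples of $10R_q$ for distinct pairs $(m,s')$. So at most one $s'$ is exceptional, and $\|C^2v\|\leq400\cdot21/b<1/2$.
\end{proof}

\begin{theorem}\label{construction}
The space $E_C$ is a shift-invariant predual of $\ell_1(\Z)$ isomorphic to $C(\omega^\omega)$.
\end{theorem}
\begin{proof}
We compare $C$ with two forest operators. One is $B_0$. The other is the operator $B$ on $A$ given by $B\delta_{m_{p,s}+t}=\delta_{m_{p^-,s}+t}$ when $p$ is not a root, $s\in S_p$ and $|t|\leq R_{p^-}$, and by $B\delta_m=0$ otherwise.

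Choose functionals $\lambda_k$ on $\ell_1(S;A)$ with $\|\lambda_k\|\leq4$ and $\lambda_k(Q^2e_{s_k})=1$. Let $1_p$ denote restriction to $S_p\times[-R_p,R_p]$. For $p$ with first entry $k$, $s\in S_p$ and $|t|\leq R_p$, put
\[ P\delta_{m_{p,s}+t}=\iota_p(1_p\,\delta_tQe_s),\qquad W_0\delta_{m_{p,s}+t}=\lambda_k(\delta_tQe_s)\,\delta_p,\qquad V_0\delta_p=\iota_p(Qe_{s_k}). \]
Let $P$ and $W_0$ vanish off the zones. These operators are bounded and locally finite, and $W_0V_0=I$. Put
\[ H_1=PC-BP,\qquad H_2=I-P^2,\qquad H_3=W_0C-B_0W_0. \]
We first show that $N(m)=\sum_{r\geq0}\sum_{i=1}^3\|H_iC^r\delta_m\|$ is bounded on $\Z$. Off the zones only $r=0$ contributes.

Let $m=m_{p_0,s}+t$ lie in a zone of $p_0$, and let $p_0,p_1,\dots,p_h$ be the path to the root, so that $h\leq k$. Let $r_0$ be the number of $r\in\{0,\dots,h\}$ with $|t|\leq R_{p_r}/2$; these $r$ form an initial segment. Then
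\[ C^r\delta_m=\delta_t\iota_{p_r}(Q^re_s)\qquad(0\leq r\leq\min(r_0,h)). \]
Suppose that $1\leq r\leq r_0-2$. Since $r+2\leq3r$, the vectors $Q^je_s$ with $j\leq r+2$ are supported in $S_{p_r}$. So no truncation occurs in the following computations:
\begin{align*}
H_1C^r\delta_m&=\delta_t\iota_{p_{r+1}}\big((Q^{r+2}-Q^{r+1})e_s\big),\\
H_2C^r\delta_m&=\delta_t\iota_{p_r}\big((Q^r-Q^{r+2})e_s\big),\\
H_3C^r\delta_m&=\lambda_k\big(\delta_t(Q^{r+2}-Q^{r+1})e_s\big)\delta_{p_{r+1}}.
\end{align*}
By Proposition~\ref{matrix}(3), these $r$ contribute at most $4$ to $N(m)$. There are at most four other values of $r\leq r_0+1$, and for them $\|C^r\delta_m\|\leq420$. Finally, $\|C^{r_0+2}\delta_m\|\leq1/2$. This follows from \eqref{dies} if $r_0=0$, from $C^{h+1}\delta_m=0$ if $r_0=h+1$, and from Lemma~\ref{overtake} otherwise. Thus, for an absolute constant $c$,
\[ N(m)\leq c+\tfrac12\max_{|m'|<|m|}N(m'). \]
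By induction $N\leq2c$, so each $H_iG_C$ is bounded.

In the same notation, $B^r\delta_m=0$ for $r>r_0$. For $1\leq r\leq r_0-2$,
\[ (PB-CP)B^r\delta_m=\delta_t\iota_{p_{r+1}}\big((Q-Q^2)e_s\big). \]
So $(PB-CP)G_B$ is bounded. Lemma~\ref{retract}, with $V=W=P$, shows that $E_C$ is a concrete predual and is isomorphic to a complemented subspace of $C(\omega^\omega)$.

Next, $(V_0B_0-CV_0)\delta_p$ is zero or equals $\iota_{p^-}((Q-Q^2)e_{s_k})$, so $(V_0B_0-CV_0)G_{B_0}$ is bounded. Apply Lemma~\ref{retract} with $(B_0,C,V_0,W_0)$ in place of $(C,B,V,W)$. It shows that $C(\omega^\omega)$ is isomorphic to a complemented subspace of $E_C$. Since $C(\omega^\omega)$ is isomorphic to its own $c_0$-sum, Pe{\l}czy\'nski's decomposition method gives $E_C\cong C(\omega^\omega)$.

It remains to check shift-invariance. Let $\sigma$ be convolution by $\delta_1$ or $\delta_{-1}$, and let $f\in E_C^0$. Then
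\[ f\circ\sigma(I-C)=f\circ(I-C)\sigma+f\circ(C\sigma-\sigma C). \]
The vector $(C\sigma-\sigma C)\delta_m$ is zero unless $\sigma$ moves $m$ into or out of a zone of some node $p$. In that case it is supported in the gap of $p$. On the gaps $f=f\circ(I-C)$, so $f$ vanishes on all but finitely many of them. Each node has finitely many zones, and therefore $f\circ\sigma\in E_C^0$.
\end{proof}

\section{Preduals and limits of point masses}\label{limits}

From now on $E$ is an arbitrary shift-invariant predual, and weak$^*$ refers to $E$. If $v=(v_x)$ is a bounded family in $A$, indexed by a set with an ultrafilter, and $q$ is a seminorm, we write $q(v)=\lim_xq(v_x)$. Fix $M\geq2$ such that the weak$^*$-limit of such a family always has norm at most $M\|v\|$. If $v^0$ is the \emph{coordinatewise} limit of $v$, then
\begin{equation}\label{split}
\|bv\|=\|bv^0\|+\|b(v-v^0)\|,\qquad b\in A.
\end{equation}

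For $p\in\beta\Z$ let $a_p$ be the weak$^*$-limit of $(\delta_n)$ along $p$, and put $\LL=\{a_p:p\in\beta\Z\setminus\Z\}$. This set is weak$^*$-compact and shift-invariant, so by separate continuity it is closed under convolution. It is bounded by $M$. Hence $|\hat a|\leq1$ for $a\in\LL$, where $\hat a(\theta)=\sum_ta(t)e^{it\theta}$. The circle $\T$ carries normalised Haar measure.

For $R\in\N$ and $\theta\in\T$ put
\[ D_{R,\theta}=\frac1R\sum_{t=0}^{R-1}e^{-it\theta}\delta_t,\qquad\|v\|_{R,\theta}=\|D_{R,\theta}v\|,\qquad\|v\|_R=\int_\T\|v\|_{R,\theta}\,d\theta. \]
Since $\|D_{R',\theta}-D_{R',\theta}D_{R,\theta}\|\leq R/R'$, we have
\begin{equation}\label{mono}
|\hat v(\theta)|\leq\|v\|_{R,\theta}\leq\|v\|,\qquad\|v\|_{R',\theta}\leq\|v\|_{R,\theta}+\frac R{R'}\|v\|.
\end{equation}
So $N_\theta(v)=\lim_R\|v\|_{R,\theta}$ exists for every bounded family $v$. For a single $v\in A$ it equals $|\hat v(\theta)|$. For fixed $R$, the function $\theta\mapsto\|v\|_{R,\theta}$ is Lipschitz with constant $R\|v\|$, so ultrafilter limits commute with the integrals in $\theta$ below.

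Fix a free ultrafilter $\Uf$ on $\N$; limits of sequences are taken along $\Uf$.

\begin{lemma}\label{profile}
For every bounded sequence $c=(c_n)$ in $A$ there are a measure space $\Omega$ and a Bochner integrable function $\xi\mapsto P_\xi$ from $\Omega$ to $A$ such that
\[ \|bc\|\geq\int_\Omega\|bP_\xi\|\,d\xi\quad(b\in A),\qquad N_\theta(c)=\int_\Omega|\hat P_\xi(\theta)|\,d\xi\quad\text{for almost every }\theta. \]
\end{lemma}
\begin{proof}
The ultrapower $A^\Uf$ is an abstract $L$-space on which the shift $\sigma$ is an isometric lattice automorphism. So $c$ lies in a separable invariant sublattice $L_1(X)$, on which $\sigma$ is induced by a non-singular automorphism of a standard measure space. By Hopf's decomposition \cite[Section~1.3]{krengel}, $X$ splits into two invariant parts. The first is the disjoint union of the translates of one set $\Omega$. On the second, $\sum_t|\sigma^tc|$ is $0$ or $\infty$ almost everywhere.

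The $L_1$-space of the first part is isometric to $L_1(\Omega;A)$ as an $A$-module. Let $P$ be the component of $c$ there, and let $u$ be the other component. The inequality follows, and dominated convergence gives $N_\theta(c)=\int|\hat P_\xi(\theta)|\,d\xi+N_\theta(u)$.

It remains to show that $\|u\|_R\to0$. Put $\Sigma_R=\sum_{0\leq t<R}|\sigma^tu|$. By Parseval's identity and the Cauchy--Schwarz inequality, with $0/0=0$,
\[ \|u\|_R^2\leq\Big(\frac1R\int_X\Big(\sum_{0\leq t<R}|\sigma^tu|^2\Big)^{1/2}\Big)^2\leq\frac{\|u\|}R\sum_{0\leq t<R}\int_X\frac{|\sigma^tu|^2}{\Sigma_R}=\frac{\|u\|}R\sum_{0\leq t<R}\int_X\frac{|u|^2}{\sigma^{-t}\Sigma_R}. \]
For fixed $j$, all but $2j$ of the last denominators are at least $\sum_{|t|\leq j}|\sigma^tu|$. This sum tends to infinity with $j$ wherever $u\neq0$. Let $R\to\infty$ and then $j\to\infty$.
\end{proof}

We call $P$ a \emph{profile} of $c$. Applying the inequality of the lemma $r$ times, starting with the innermost limit, gives for all $R$ and $\theta$
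\begin{equation}\label{powers}
\lim_{n_1}\cdots\lim_{n_r}\|c_{n_1}\cdots c_{n_r}\|_{R,\theta}\geq\int_{\Omega^r}\|P_{\xi_1}\cdots P_{\xi_r}\|_{R,\theta}\geq\Big(\int_\Omega|\hat P_\xi(\theta)|\,d\xi\Big)^r.
\end{equation}
Define
\[ \rho=\rho(E)=\sup\Big\{\operatorname*{ess\,sup}_\theta N_\theta(c):\ c\text{ is a sequence in }\LL\Big\},\qquad\kappa=\sup_{a\in\LL}\|\hat a\|_\infty. \]
Constant sequences show that $\kappa\leq\rho$.

\begin{lemma}\label{uniform}
We have $\rho\leq1$, and $e(R)=\sup_{a\in\LL}\int_\T(\|a\|_{R,\theta}-\rho)_+\,d\theta$ tends to $0$ as $R\to\infty$.
\end{lemma}
\begin{proof}
For a sequence in $\LL$, the left side of \eqref{powers} is at most $M$ for every $r$. So $\rho\leq1$. If the second claim fails, there are $\varepsilon>0$, $R_n\to\infty$ and $c_n\in\LL$ with $\int(\|c_n\|_{R_n,\theta}-\rho)_+\geq\varepsilon$. By \eqref{mono}, $\int(\|c\|_{R,\theta}-\rho)_+\geq\varepsilon$ for every $R$. Thus $\int(N_\theta(c)-\rho)_+\geq\varepsilon$, contrary to the definition of $\rho$.
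\end{proof}

The following inequality underlies the rest of the paper. Put $\eta(R,R')=e(R')+MR/R'$, which tends to zero as $R'\to\infty$ with $R$ fixed.

\begin{proposition}\label{basic}
Let $v$ be a bounded family with weak$^*$-limit $u$ and coordinatewise limit $v^0$, and put $g=v-v^0$. For all $R$ and $R'$,
\[ \int_\T\Big(\|u\|_{R',\theta}+(1-\rho)\|g\|_{R,\theta}-\|v\|_{R,\theta}\Big)_+d\theta\leq\eta(R,R')\|v\|. \]
In particular, if $N_\theta(v)=0$ almost everywhere, then $u=0$.
\end{proposition}
\begin{proof}
Let $\mu$ be the limit of $g$ in $M(\beta\Z)=\ell_\infty(\Z)^*$. It is carried by $\beta\Z\setminus\Z$, and $\|\mu\|\leq\|g\|$. The weak$^*$-limit of $g$ in $A$ is $y=\int a_p\,d\mu(p)$. This is a Bochner integral, since a weak$^*$-continuous map into a separable dual space is norm-Borel.

Similarly, $D_{R,\theta}y=\int a_p\,d\mu_\theta(p)$, where $\mu_\theta$ is the limit of $D_{R,\theta}g$. We have $\|\mu_\theta\|\leq\|g\|_{R,\theta}$. Also $|\mu_\theta|\leq\mu'$, where $\mu'$ is an average of $R$ translates of $|\mu|$ and does not depend on $\theta$. Therefore
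\[ \|y\|_{R',\theta}\leq\frac R{R'}\|y\|+\|D_{R,\theta}y\|_{R',\theta}\leq\frac{MR}{R'}\|g\|+\rho\|g\|_{R,\theta}+\int\big(\|a_p\|_{R',\theta}-\rho\big)_+d\mu'(p). \]
The integral of the last term over $\T$ is at most $e(R')\|g\|$. Now use $u=v^0+y$, apply \eqref{mono} to $v^0$, and use \eqref{split}. For the final assertion, $\int|\hat u|\leq\|v\|_R+\eta(R,R')\|v\|$; let $R'\to\infty$ and then $R\to\infty$.
\end{proof}

We need to iterate this. A \emph{$k$-family} is a bounded function $h:X_1\times\dots\times X_k\to A$, where each $X_j$ carries an ultrafilter. Write $\Lim=\lim_{x_1}\cdots\lim_{x_k}$, and evaluate seminorms of such functions using $\Lim$. Put $h_k=h$, and let $h_{j-1}$ be the weak$^*$-limit of $h_j$ in the variable $x_j$. An iterated limit is a limit along one ultrafilter, so $\|h_j\|\leq M\|h\|$. Let $g_j$ be $h_j$ minus its coordinatewise limit in $x_j$.

Suppose also that functions $t_j:X_j\to\Z$ are given. Put $N_j=t_1(x_1)+\dots+t_j(x_j)$, and let $a_j$ be the weak$^*$-limit of $\delta_{t_j(x_j)}$. Define
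\begin{equation}\label{mainpart}
b_j=\text{the coordinatewise }\Lim\text{ of }\delta_{-N_j}h_j,\qquad r_j=b_{j-1}-a_jb_j.
\end{equation}
Thus $b_j\in A$ is the part of $h_j$ near $N_j$, and $r_j$ is what arrives near $N_{j-1}$ from elsewhere at step $j$.

\begin{corollary}\label{chains}
Let $k\in\N$, and let $I\subseteq\T$ have positive measure. For all sufficiently large $R$, the following hold for every $k$-family $h$ and every choice of the $t_j$.
\begin{enumerate}
\item $(1-\rho)\sum_{j=1}^k\|g_j\|_R\leq2\|h\|$.
\item $\sum_{j=1}^k|I|^{-1}\int_I\|r_j\|_{R,\theta}\,d\theta\leq2\|h\|$.
\end{enumerate}
\end{corollary}
\begin{proof}
Choose $R_k=1$, and then $R_{k-1}<\dots<R_0$ in turn, so that $M\sum_j\eta(R_j,R_{j-1})\leq|I|/2$. Applying Proposition~\ref{basic} to $h_j$ in the variable $x_j$ and summing over $j$ gives $(1-\rho)\sum_j\|g_j\|_{R_j}\leq\frac32\|h\|$.

For (2), put $o_j=h_j-\delta_{N_j}b_j$. By \eqref{split}, $\|o_j\|\leq\|h_j\|$. By separate continuity, the weak$^*$-limit of $o_j$ in $x_j$ is $\delta_{N_{j-1}}r_j+o_{j-1}$. As $\delta_{-N_{j-1}}o_{j-1}$ tends to zero coordinatewise, Proposition~\ref{basic} and \eqref{split} give
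\[ \int_\T\Big(\|r_j\|_{R_{j-1},\theta}+\|o_{j-1}\|_{R_{j-1},\theta}-\|o_j\|_{R_j,\theta}\Big)_+d\theta\leq M\eta(R_j,R_{j-1})\|h\|. \]
Summing over $j$, we get $\sum_j|I|^{-1}\int_I\|r_j\|_{R_{j-1},\theta}\,d\theta\leq\frac32\|h\|$.

Finally, $\|g_j\|$ and $\|r_j\|$ are at most $2M^2\|h\|$. By \eqref{mono}, we may replace all the $R_j$ by any $R\geq4kM^2R_0$ at a cost of $\frac12\|h\|$.
\end{proof}

By \cite[Proposition~4.7]{dhsw}, $\LL$ contains no $\lambda\delta_m$ with $|\lambda|=1$. We need a uniform version of this.

\begin{lemma}\label{gap}
The number $\gamma=\sup_{a\in\LL}\|a\|_2$ is less than $1$.
\end{lemma}
\begin{proof}
Otherwise take $c_n\in\LL$ with $\|c_n\|_2\to1$. Since $\|c_n\|_2^2\leq M\|c_n\|_\infty$, after shifting we may suppose that the coordinatewise limit $P$ is not zero. Put $g=c-P$. By \eqref{split}, $|\hat P(\theta)|+N_\theta(g)=N_\theta(c)\leq1$ almost everywhere. Using \eqref{mono},
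\[ 1=\|P\|_2^2+\lim_n\|g_n\|_2^2\leq\int_\T\big(|\hat P|^2+N_\theta(g)^2\big)\leq\int_\T\big(|\hat P|^2+(1-|\hat P|)^2\big). \]
So $|\hat P|$ takes only the values $0$ and $1$. By continuity $|\hat P|=1$, and then $N_\theta(g)=0$ almost everywhere.

It follows that $c_n^j\to P^j$ in $\ell_2$, so $\|P^j\|\leq M$ for $j\geq1$. The same bound holds for negative $j$, because $\hat P^{-1}$ is the complex conjugate of $\hat P$. The Beurling--Helson theorem \cite{bh} says that an invertible element of $A$ with bounded positive and negative powers has the form $\lambda\delta_m$ with $|\lambda|=1$. But $g$ is weak$^*$-null by Proposition~\ref{basic}, so $P\in\LL$, a contradiction.
\end{proof}

\section{The dichotomy}\label{dich}

We can now state the main theorem. Its two parts are proved in turn.

\begin{theorem}\label{dichotomy}
Let $E$ be a shift-invariant predual of $\ell_1(\Z)$.
\begin{enumerate}
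\item If $\rho(E)<1$, then $\Sz(E)\leq\omega^\omega$.
\item If $\rho(E)=1$, then $E$ is not isomorphic to a complemented subspace of $C(K)$ for any compact Hausdorff space $K$.
\end{enumerate}
\end{theorem}

Let $\BB\subseteq A$ be the unit ball of $E^*$. It is weak$^*$-metrisable, and $\|v\|\leq M$ on $\BB$. We use two derivations on sets $S\subseteq\BB$. Let $d_\varepsilon(S)$ consist of those $v\in S$ which are weak$^*$-limits of sequences $v_n\in S$ with $\|v_n-v\|\geq\varepsilon$. Let $\partial_\eta(S)$ consist of those $v\in S$ which are weak$^*$-limits of sequences $v_n\in S$ having restrictions $w_n=1_{G_n}v_n$ such that
\[ \|w_n\|\geq\eta,\qquad w_n\to0\text{ both weak$^*$ and coordinatewise}. \]
Both derivations are monotone in $S$. We iterate them transfinitely, taking intersections at limit ordinals. Each of the usual Szlenk derivations is contained in some $d_\varepsilon$.

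\begin{lemma}\label{diffuse}
Suppose that $\rho<1$. Let $v\in S\subseteq\BB$ and $0<\eta<\eta'$. Suppose that for all large $N$ there is an $N$-family $h$, with $h_0=v$ and all $h_j$ taking values in $S$, such that $N^{-1}\sum_j\|g_j\|\geq\eta'$. Then $v\in\partial_\eta(S)$.
\end{lemma}
\begin{proof}
Apply Corollary~\ref{chains}(1) to consecutive groups of $k$ variables, with the earlier variables frozen. For an $R$ depending only on $k$, we obtain
\[ \frac1N\sum_{j=1}^N\|g_j\|_R\leq\frac{2M}{(1-\rho)k}+\frac{kM}N. \]
So for each $m$ there is $R_m$ such that $N^{-1}\sum_j\|g_j\|_{R_m}\leq4^{-m}$ for all large $N$.

Put $c=(\eta'-\eta)/M$. At least $cN$ indices $j$ satisfy $\|g_j\|>\eta$. Given $n$, if $N$ is large then one of these indices also satisfies $\sum_{m\leq n}2^m\|g_j\|_{R_m}\leq1/c$. For fixed $x_1,\dots,x_{j-1}$, the restriction of $h_j$ to the complement of a long interval is as close to $g_j$ as we please, in the limit over $x_j$. Choosing $x_1,\dots,x_{j-1}$, then the interval, and then $x_j$, we find $v_n\in S$ within weak$^*$-distance $1/n$ of $v$, and a restriction $w_n$ of $v_n$, with
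\[ \|w_n\|>\eta,\qquad\|w_n\|_{R_m}\leq2^{1-m}/c\quad(m\leq n). \]
Since $\|w_n\|_\infty\leq\|w_n\|_{R_n}$, the sequence $w$ tends to zero coordinatewise. Along any free ultrafilter $N_\theta(w)=0$ almost everywhere, so $w$ is weak$^*$-null by Proposition~\ref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}, part 1]
We claim that for every $S\subseteq\BB$,
\begin{equation}\label{derivs}
d_\varepsilon^\omega(S)\subseteq\partial_{\varepsilon/(M+2)}(S),\qquad\partial_\eta^\omega(S)\subseteq\partial_{(1+1/M)\eta}(S).
\end{equation}
If $v\in d_\varepsilon^N(S)$, the defining sequences form an $N$-family in $S$ with $h_0=v$. Now $h_j-h_{j-1}$ is $g_j$ minus its weak$^*$-limit, so $\|g_j\|\geq\varepsilon/(M+1)$. Lemma~\ref{diffuse} gives the first inclusion.

For the second, consider one sequence $(v_n)$ as in the definition of $\partial_\eta$. Let $u$ be its weak$^*$-limit, $v^0$ its coordinatewise limit, and $g_n=v_n-v^0$. As $w_n\to0$ coordinatewise, $\|1_{G_n}v^0\|\to0$. Hence $\|g-w\|=\|g\|-\|w\|\leq\|g\|-\eta$. Since $u-v^0$ is the weak$^*$-limit of $g-w$,
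\[ \|u\|\leq\|v^0\|+M(\|g\|-\eta)=\lim_n\|v_n\|+(M-1)\|g\|-M\eta. \]
For $v\in\partial_\eta^N(S)$, we sum this along the resulting $N$-family and get $NM\eta\leq M+(M-1)\sum_j\|g_j\|$. As $M/(M-1)>1+1/M$, Lemma~\ref{diffuse} applies again. This proves \eqref{derivs}.

If monotone derivations satisfy $d^\omega(S)\subseteq\partial(S)$ for all $S$, then $d^{\omega\cdot\alpha}(S)\subseteq\partial^\alpha(S)$ for every ordinal $\alpha$, by induction. So \eqref{derivs} gives
\[ d_\varepsilon^{\omega^m}(\BB)\subseteq\partial_{\eta_m}(\BB),\qquad\eta_m=(1+1/M)^{m-1}\frac{\varepsilon}{M+2}. \]
This set is empty once $\eta_m>M$. Hence $\Sz(E)\leq\omega^\omega$.
\end{proof}

\begin{remark}\label{isometric}
For an isometric predual the $\ell_1$-norm is weak$^*$-lower semicontinuous. Each application of $\partial_\eta$ then lowers the radius of a set by $\eta$, and the bound in part~1 improves to $\omega^2$.
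\end{remark}

We turn to part 2. Take $X_j=\Z$ with free ultrafilters $p_j$, and let $t_j(n_j)=n_j$. Thus $N_j=n_1+\dots+n_j$ and $a_j=a_{p_j}$. The next lemma is where the lattice structure of $C(K)$ is used. We write $\epsilon_x$ for the point mass at $x\in K$.

\begin{lemma}\label{lattice}
Let $\pi:M(K)\to A$ be linear and weak$^*$-continuous. Let $W\subseteq\{1,\dots,k\}$, and let $\FF_i\subseteq c_0(\Z)$, for $i\in W$, be finite sets such that
\[ \sum_{i\in W}\max_{f\in\FF_i}|\ip f{b_i}|\leq c\|h\|\qquad\text{for every $k$-family }h. \]
Put $\varphi_i(x)=\max_{f\in\FF_i}|\ip f{\delta_{-N_i}\pi\epsilon_x}|$, a Borel function on $K$ depending on $n_1,\dots,n_i$. Let $\lambda$ be a bounded family of positive measures on $K$ indexed by $\Z^k$, with iterated weak$^*$-limits $\lambda_i$. Then
\[ \sum_{i\in W}\Lim\int\varphi_i\,d\lambda_i\leq2c\|\pi\|\|\lambda\|. \]
\end{lemma}
\begin{proof}
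We may suppose that each $\FF_i$ is closed under multiplication by the fourth roots of unity. As in Proposition~\ref{basic}, $\pi\mu=\int\pi\epsilon_x\,d\mu(x)$ is a Bochner integral. Fix $\varepsilon>0$. By regularity, for each $i$ and each $(n_1,\dots,n_i)$ there is a continuous partition of unity $(\chi_{i,f})_{f\in\FF_i}$ on $K$ with
\[ \sum_{f\in\FF_i}\Re\ip f{\delta_{-N_i}\pi(\chi_{i,f}\lambda_i)}\geq\frac12\int\varphi_i\,d\lambda_i-\varepsilon. \]
For $\mathbf f=(f_i)\in\prod_{i\in W}\FF_i$ put $\lambda^{\mathbf f}=\big(\prod_i\chi_{i,f_i}\big)\lambda$. These families are positive and sum to $\lambda$, so $\sum_{\mathbf f}\|\lambda^{\mathbf f}\|=\|\lambda\|$. Those with $f_i=f$ sum to $\chi_{i,f}\lambda$. The limit of this sum in $n_{i+1},\dots,n_k$ is $\chi_{i,f}\lambda_i$.

Let $b_i^{\mathbf f}$ be given by \eqref{mainpart} for the family $\pi\lambda^{\mathbf f}$. Since each $f$ lies in $c_0(\Z)$,
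\[ \sum_{i\in W}\sum_{f\in\FF_i}\Lim\Re\ip f{\delta_{-N_i}\pi(\chi_{i,f}\lambda_i)}=\sum_{\mathbf f}\sum_{i\in W}\Re\ip{f_i}{b_i^{\mathbf f}}\leq c\|\pi\|\|\lambda\|. \]
Let $\varepsilon\to0$.
\end{proof}

A \emph{test seminorm} is a shift-invariant seminorm on $A$ of the form $q(v)=\sup_{f\in\FF}|\ip fv|$, where $\FF$ is a bounded subset of $c_0(\Z)$. It satisfies $q(bv)\leq\|b\|q(v)$. Given $a_1,\dots,a_k\in\LL$, put $U_{i,j}=a_{i+1}\cdots a_j$ and $U_{i,i}=\delta_0$, so that $\|U_{i,j}\|\leq M$.

\begin{proposition}\label{criterion}
Suppose that the following holds for each $n$ and all sufficiently large integers $L$, where $l_m=L^{2m}$ and $k=L^{2n+1}$. There are $a_1,\dots,a_k\in\LL$ and test seminorms $q_i^m$, for $1\leq m\leq n$ and $1\leq i\leq k$, such that:
\begin{enumerate}
\item[(a)] for each $m$ there are $I$ and $R$ for which Corollary~\ref{chains}(2) holds and $q_i^m\leq|I|^{-1}\int_I\|\cdot\|_{R,\theta}\,d\theta$ for all $i$;
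\item[(b)] $q^m_i(U_{i,j})\geq1/20$ whenever $l_m\leq j-i<2l_m$ and $j\leq k$;
\item[(c)] $q^m_i(U_{i,i+Ll_m})\leq1/L$ whenever $i+Ll_m\leq k$.
\end{enumerate}
Then $E$ is not isomorphic to a complemented subspace of any $C(K)$.
\end{proposition}
\begin{proof}
Otherwise, taking adjoints gives weak$^*$-continuous maps $s:A\to M(K)$ and $\pi:M(K)\to A$ with $\pi s=I$. Put $C_0=\|s\|\|\pi\|$ and fix $n>60MC_0$. Take $L$ so large that the hypothesis applies and $6nMC_0/L\leq\frac1{21}-\frac1{25}$. Choose free ultrafilters $p_j$ with $a_j=a_{p_j}$.

Let $m'<m$, and let $W\subseteq[1,k-l_m]$ be an interval of $l_m$ integers. Put $F=Ll_{m'}\leq l_m/L$. For any $k$-family $h$ and $i\in W$, \eqref{mainpart} gives
\[ b_i=U_{i,i+F}b_{i+F}+\sum_{u=1}^FU_{i,i+u-1}r_{i+u}. \]
By (c) and (a),
\begin{equation}\label{rare}
\sum_{i\in W}q_i^{m'}(b_i)\leq\frac{Ml_m}L\|h\|+2MF\|h\|\leq\frac{3Ml_m}L\|h\|.
\end{equation}

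Choose $T$ so large that $C_0\sum_u|U_{i,j}(u)|\min(1,|u|/T)\leq\frac1{25}-\frac1{30}$ for all $i<j$. By (b), there are finite sets $\FF_i^m\subseteq c_0(\Z)$, whose members are dominated by $q_i^m$, such that
\[ \max_{f\in\FF_i^m}|\ip f{\delta_tU_{i,j}}|\geq\frac1{21}\qquad(1\leq t\leq T,\ l_m\leq j-i<2l_m). \]
Let $\varphi_i^m$ be the corresponding functions from Lemma~\ref{lattice}. By (a), they are bounded by $\|\pi\|$. Put
\[ \psi_i^m=\Big(\varphi_i^m-\max_{m'<m}\varphi_i^{m'}\Big)_+,\qquad\alpha^m(i,t)=\Lim\int\psi_i^m\,d|s(\delta_{N_i+t})|\quad(t\in\Z), \]
with $\psi^1_i=\varphi^1_i$. Since $\sum_m\psi_i^m=\max_m\varphi_i^m$,
\begin{equation}\label{budget}
\sum_{m=1}^n\alpha^m(i,t)\leq C_0\qquad\text{for all }i,t.
\end{equation}

Fix $m$, a multiple $j$ of $l_m$ in $[2l_m,k]$, and $t\in[1,T]$. Put $W=(j-2l_m,j-l_m]$ and $\lambda=|s(\delta_{N_j+t})|$. For $i\in W$, the iterated limit of $s(\delta_{N_j+t})$ down to level $i$ is $\nu_i=s(\delta_{N_i+t}U_{i,j})$. Hence
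\[ |\nu_i|\leq\lambda_i,\qquad|\nu_i|\leq\sum_u|U_{i,j}(u)|\,|s(\delta_{N_i+t+u})|. \]
Also $\pi\nu_i=\delta_{N_i+t}U_{i,j}$, so $\int\varphi_i^m\,d|\nu_i|\geq1/21$. Therefore
\[ \sum_u|U_{i,j}(u)|\,\alpha^m(i,t+u)\geq\Lim\int\psi_i^m\,d|\nu_i|\geq\frac1{21}-\sum_{m'<m}\Lim\int\varphi_i^{m'}d\lambda_i. \]
By \eqref{rare} and Lemma~\ref{lattice}, the average of the last sum over $i\in W$ is at most $6nMC_0/L$. So the average of the left side is at least $1/25$.

Now average over $t\in[1,T]$ as well, and use the choice of $T$. We find that $\alpha^m$ has average at least $1/(30M)$ on $W\times[1,T]$. As $j$ varies, the intervals $W$ partition $[1,k-l_m]$. So $\alpha^m$ has average at least $1/(60M)$ on $[1,k]\times[1,T]$. This holds for every $m\leq n$, which contradicts \eqref{budget}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}, part 2]
We verify the hypothesis of Proposition~\ref{criterion}. Fix $n$ and a large $L$. There are two cases.

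\emph{Case 1: $\kappa=1$.} Choose $a\in\LL$ with $\|\hat a\|_\infty>1-1/l_n$. By Lemma~\ref{gap}, $\min|\hat a|\leq\gamma<1-1/l_1$ when $L$ is large. As the circle is connected, there are arcs $I_m$ of positive length on which
\[ 1-\frac1{l_m}\leq|\hat a|\leq1-\frac1{2l_m}. \]
Put $a_j=a$ for all $j$, and $q_i^m(v)=|I_m|^{-1}\int_{I_m}|\hat v|$. These are test seminorms by the Riemann--Lebesgue lemma. Condition (a) follows from \eqref{mono}. Condition (b) holds because $(1-1/l)^{2l}\geq1/16$ for $l\geq2$, and (c) because $e^{-L/2}\leq1/L$.

\emph{Case 2: $\kappa<1=\rho$.} Choose a sequence $c$ in $\LL$, with profile $P$, and an arc $I$ such that $\int|\hat P_\xi(\theta)|\,d\xi\geq1-1/k$ on $I$. This is possible because the integral is continuous in $\theta$.

Let $\PP$ be the set of coordinatewise limits of sequences $(\delta_{t_n}c_n)$, with $t_n\in\Z$. The Fourier transform of each member of $\PP$ is bounded by $\kappa$. Two sequences $(t_n)$ whose difference is bounded along $\Uf$ give limits which are shifts of each other. Sequences whose pairwise differences are unbounded along $\Uf$ give limits whose norms sum to at most $M$. Hence $\PP$ is totally bounded modulo shifts, and so is the set $\PP^r$ of products of $r$ of its members.

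We can therefore choose $R$ so large that Corollary~\ref{chains}(2) holds and the seminorm $q=|I|^{-1}\int_I\|\cdot\|_{R,\theta}\,d\theta$ is at most $\kappa^r+1/(4ML)$ on $\PP^r$ for $1\leq r\leq k$. For $\Lambda\in\N$ define a test seminorm $q_\Lambda\leq q$ by
\[ q_\Lambda(v)=\sup_Z\frac1{|I|}\int_I\|1_Z\cdot(D_{R,\theta}v)\|\,d\theta, \]
where $Z$ runs over the intervals of length $\Lambda$. For each $v\in A$, $q_\Lambda(v)$ increases to $q(v)$. For $b\in A$ and $r\geq0$ we have
\[ \lim_n\sup_{y\in\PP^r}q_\Lambda(bc_ny)\leq\sup_{y\in\PP^{r+1}}q_\Lambda(by). \]
Indeed, by total boundedness it suffices to treat a fixed $y$ on the left. Shift a nearly optimal interval $Z$ for each $n$ to $[1,\Lambda]$, and take the coordinatewise limit of the shifted $c_n$. Iterating this inequality, and using \eqref{powers}, gives for $1\leq r\leq k$ and every fixed $\Lambda$
\[ \lim_{\nu_1}\cdots\lim_{\nu_r}q_\Lambda(c_{\nu_1}\cdots c_{\nu_r})\leq\kappa^r+\frac1{4ML},\qquad\lim_{\nu_1}\cdots\lim_{\nu_r}q(c_{\nu_1}\cdots c_{\nu_r})\geq\Big(1-\frac1k\Big)^k\geq\frac14. \]

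We take $a_j=c_{\nu_j}$, with the indices chosen as follows. For each $j$ choose $\Lambda_j$, depending only on $\nu_1,\dots,\nu_j$, such that $q_{\Lambda_j}(U_{i,j'})\geq q(U_{i,j'})-1/100$ whenever $i<j'\leq j$. By the last display, there is a choice of $(\nu_1,\dots,\nu_k)$ for which
\[ q(U_{i,j})\geq\frac15,\qquad q_{\Lambda_i}(U_{i,j})\leq\kappa^{j-i}+\frac1{2ML}\qquad(1\leq i<j\leq k). \]
Put $q_i^m=q_{\Lambda_j}$ with $j=\min(i+2l_m,k)$. Then (a) and (b) hold. For (c), if $L$ is large,
\[ q_i^m(U_{i,i+Ll_m})\leq M\,q_{\Lambda_{i+2l_m}}(U_{i+2l_m,\,i+Ll_m})\leq M\kappa^{(L-2)l_m}+\frac1{2L}\leq\frac1L.\qedhere \]
\end{proof}

\section{Examples}\label{eg}

We first apply the dichotomy to the classical preduals.

\begin{corollary}
If $\omega\leq\alpha<\omega_1$, then $C(\omega^{\omega^\alpha})$ is not isomorphic to a shift-invariant predual of $\ell_1(\Z)$. If $2\leq\alpha<\omega_1$, it is not isomorphic to an isometric one.
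\end{corollary}
\begin{proof}
By Theorem~\ref{dichotomy}(2), such a predual would have $\rho<1$. Its Szlenk index is $\omega^{\alpha+1}$, which contradicts Theorem~\ref{dichotomy}(1) in the first case and Remark~\ref{isometric} in the second.
\end{proof}

\begin{example}\label{theirs}
Suppose that the point masses have a weak$^*$-accumulation point $a$ with $\|a^n\|\geq1$ for all $n$. Proposition~4.10 of \cite{dhsw} shows that $E$ is then not isomorphic to $c_0$. The spectral radius formula gives $\|\hat a\|_\infty=1$, so $\rho(E)=1$. Thus $E$ is not isomorphic to a complemented subspace of any $C(K)$.

This applies to the predual of \cite[Theorem~5.8]{dhsw}, for which $a=(\delta_0+\delta_1)/2$. It has the same Szlenk index as $C(\omega^\omega)$ but is not isomorphic to it. So Theorem~\ref{construction} gives a different isomorphism class of index $\omega^2$.
\end{example}

Corollary~\ref{chains} also restricts preduals which have nothing to do with $C(K)$ spaces. We recall two results. For a bounded real function $f$ on a compact metric space $X$, put $\osc_0f=0$, and let $\osc_{k+1}f$ be the upper semicontinuous envelope of
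\[ x\mapsto\limsup_{y\to x}\big(|f(y)-f(x)|+\osc_kf(y)\big). \]
Farmaki \cite{farmaki} and Rosenthal \cite[Corollary~4]{rosD} proved that $\sup_k\|\osc_kf\|_\infty<\infty$ exactly when $f$ belongs to the class $B_{1/4}(X)$. Haydon, Odell and Rosenthal \cite[Theorem~B]{hor} proved the following. If a bounded sequence in $C(X)$ converges pointwise to a discontinuous member of $B_{1/4}(X)$, then it has a convex block sequence whose spreading model is equivalent to the summing basis of $c_0$.

\begin{theorem}\label{spreading}
Every shift-invariant predual of $\ell_1(\Z)$ contains a sequence whose spreading model is equivalent to the unit vector basis of $c_0$.
\end{theorem}
\begin{proof}
Put $f(v)=\Re v(0)$ for $v\in\BB$. If $f$ is weak$^*$-continuous, then evaluation at $0$ lies in $E$. So $c_0(\Z)\subseteq E$, whence $E=c_0(\Z)$. Suppose then that $f$ is discontinuous.

Let $v\in\BB$. Choosing sequences which attain the upper limits in the definition of $\osc_kf(v)$, we get a $2k$-family $h$ in $\BB$ with $h_0=v$ and
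\[ \osc_kf(v)=\sum_{j=1}^k\Lim|f(h_{2j})-f(h_{2j-1})|. \]
Take all the $t_j$ to be zero in \eqref{mainpart}. Then $\Lim|f(h_j)-f(h_{j-1})|\leq|r_j(0)|\leq\|r_j\|_R$ for every $R$. By Corollary~\ref{chains}(2) with $I=\T$, we have $\osc_kf(v)\leq2M$. So $f\in B_{1/4}(\BB)$.

Taking real parts embeds $E$, as a real space, isometrically in $C(\BB)$. By Goldstine's theorem and the separability of $E^*$, $f$ is the pointwise limit of a bounded sequence from $E$. Hence $E$ contains a sequence $(y_n)$ whose spreading model is equivalent to the summing basis. The differences $y_{2n}-y_{2n-1}$ are as required.
\end{proof}

\begin{example}
The $\ell_1$-preduals of \cite{bd} and \cite{ah} are shown to contain no copy of $c_0$ by lower estimates for skipped block sequences; see for instance \cite[Section~4]{ah}. By these estimates, the norm of a sum of $n$ sufficiently late terms of a normalised skipped block sequence tends to infinity with $n$. A sequence with a $c_0$ spreading model is weakly null, so it has a subsequence close to a skipped block sequence. These spaces therefore have no $c_0$ spreading model, and their complexifications are not isomorphic to shift-invariant preduals. Any bilateral Bourgain--Delbaen construction of the kind discussed in \cite{tarbard} must give up such lower estimates.
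\end{example}

\section{Questions}

\begin{enumerate}
\item Is $C(\omega^{\omega^\alpha})$ isomorphic to a shift-invariant predual when $2\leq\alpha<\omega$? These are the only $C(K)$ spaces left undecided.
\item Is $C(\omega^\omega)$ isomorphic to an isometric shift-invariant predual? If not, then $c_0$ is the only $C(K)$ space which occurs in this way.
\item Does every shift-invariant predual contain $c_0$? It would be enough to bound the transfinite oscillations of $v\mapsto\Re v(0)$; the proof of Theorem~\ref{spreading} bounds only the finite ones.
\end{enumerate}

\end{document}
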